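\documentclass[prd,amsmath,amssymb,nofootinbib]{revtex4}

\newcommand{\D}{\hat{D}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\gm}{\mathfrak{g}}

\begin{document}

\title{Effective metrics and hyperbolicity of the non-minimal
Einstein-Yang-Mills-Higgs theory with dynamical gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the dispersion polynomial of the five-parameter non-minimal
Einstein-Yang-Mills-Higgs model when the gravitational, gauge and scalar
fields are perturbed together. No spacetime symmetry is assumed, and the
couplings $q_1,\dots,q_5$ are treated exactly. The color and color-acoustic
metrics known for test fields govern only part of the waves. For the models
with second-order equations we obtain the gravitational effective metric and
the full mixing of the gravitational, color and Higgs waves. For the $SU(2)$
model with generic couplings and no Higgs background, the Urbantke metric of
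the gauge field is an exact effective metric, and it is never Lorentzian. For
parallel gauge fields and $q_2+2q_3\neq0$, the mixed waves are described by
seven quadratic forms which do not depend on the curvature. We prove that, for
zero cosmological constant, the dispersion polynomial is hyperbolic on all
sufficiently weak solutions if and only if $q_1=q_3=-q_2/2$ and $q_5=-2q_4$.
The results are applied to the Bianchi-I, FLRW and de Sitter models.
\end{abstract}

\maketitle

\section{Introduction}

The non-minimal Einstein-Yang-Mills-Higgs (EYMH) theory describes gauge and
scalar fields whose Lagrangian contains the spacetime curvature. Its Abelian
prototypes are the models of Prasanna \cite{Prasanna}, Horndeski \cite{Horn},
and Drummond and Hathrell \cite{DH}. In such theories the curvature acts as an
anisotropic medium. Balakin, Dehnen and Zayats \cite{BDZ} formulated a
five-parameter EYMH model and found, for backgrounds with uniaxial symmetry,
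two color metrics for the Yang-Mills waves and a color-acoustic metric for the
Higgs waves.

The problem for test fields has since been studied beyond the uniaxial case.
Dahl \cite{Dahl} classified the invertible skewon-free constitutive tensors
whose Fresnel surface is a pair of light cones. Drummond \cite{Drummond} and
Balakin and Zayats \cite{BZ} analyzed the Fresnel equation by Petrov type. In
this approach the spacetime metric is not perturbed. On a background with a
gauge or Higgs field, however, metric perturbations enter the wave equations
with at least as many derivatives as the waves themselves, and cannot be
dropped at high frequency.

The coupled problem is better understood when the field equations are of
second order. Reall \cite{Reall} showed that the gravitational part of the
principal symbol is then determined by an effective metric. For gravity with
one scalar field he proved that the characteristic polynomial is the product of
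a quadric and a quartic. Davies and Reall \cite{DR} computed the symbol of
Horndeski's Einstein-Maxwell model and proved well-posedness at weak coupling.
Propagation speeds for this coupling are known on isotropic Yang-Mills
cosmologies \cite{HYM} and on static black holes \cite{CDT}. Other couplings
give equations of higher order, which are expected to contain Ostrogradsky
modes (see, e.g., \cite{Ayuso}). This does not decide whether the speeds are
real: fourth-order quadratic gravity, for example, has only null
characteristics \cite{AS}.

In this paper we treat the coupled problem for the five-parameter model with
gauge group $SU(n)$, including the couplings of higher order. We obtain the
dispersion polynomial without symmetry assumptions, identify old and new
effective metrics among its factors, and determine exactly which couplings make
it hyperbolic in weak fields.

The paper is organized as follows. Section \ref{pre} defines the dispersion
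polynomial. Section \ref{model} gives the second variation of the action.
Section \ref{main} contains the results, stated as (A)--(F), and Section
\ref{cosmo} applies them to cosmology. The calculation for parallel fields is
in Appendix \ref{appa}. The two halves of the hyperbolicity criterion are
proved in Appendices \ref{appb} and \ref{appc}.

\section{Preamble}\label{pre}

We use the conventions of \cite{BDZ}: the signature is $(+---)$,
$[\nabla_l,\nabla_k]X^i=R^i{}_{mlk}X^m$ and $R_{kn}=R^m{}_{kmn}$. The fields
$A_i$ and $\Phi$ have $N=n^2-1$ color components, and a dot denotes
contraction of color indices. The gauge derivative is
$\D_k\Phi^{(a)}=\nabla_k\Phi^{(a)}+{\cal G}f^{(a)}{}_{(b)(c)}A^{(b)}_k\Phi^{(c)}$
with ${\cal G}\neq0$. The action is
\begin{equation}\label{act}
S=\int d^4x\sqrt{-g}\left\{\frac{R+2\Lambda}{\kappa}
+\frac12C^{ikmn}F_{ik}\cdot F_{mn}
-\tilde g^{ik}\D_i\Phi\cdot\D_k\Phi+m^2\Phi^2\right\},
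\end{equation}
where $\kappa>0$ and
\begin{gather}
C^{ikmn}=\frac{1+q_1R}{2}(g^{im}g^{kn}-g^{in}g^{km})
+\frac{q_2}{2}(R^{im}g^{kn}-R^{in}g^{km}+R^{kn}g^{im}-R^{km}g^{in})
+q_3R^{ikmn},\nonumber\\
\tilde g^{ik}=(1+q_4R)g^{ik}+q_5R^{ik}.
\end{gather}
The perturbations are $h_{ik}=\delta g_{ik}$, $a_i=\delta A_i$ and
$\phi=\delta\Phi$. We write $u=(a,\phi)$.

The linearized equations are of mixed order, so we use the weights of Douglis
and Nirenberg \cite{DN}. Each field receives an integer weight, chosen so that
the terms of the quadratic Lagrangian which couple weights $j$ and $j'$ have at
most $j+j'$ derivatives, up to a divergence. We keep the terms with exactly
$j+j'$ derivatives, integrate by parts until each field carries as many
derivatives as its weight, and replace $\nabla_i$ by a covector $p_i$. The
resulting quadratic form ${\cal L}$ is the principal symbol.

As in \cite{Reall}, we consider ${\cal L}$ modulo gauge transformations. Let
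$W$ be the hyperplane $p_iX^i=0$, with a basis $e_1,e_2,e_3$ normalized by
$\epsilon_{ikmn}e_1^ke_2^me_3^n=\pm p_i$. Capital indices denote components in
this basis. In particular, $\det g_{AB}=-p^2$, where $p^2=g^{ik}p_ip_k$. Take
a vector $n^k$ with $n^kp_k\neq0$ and impose the gauge $h_{ik}n^k=a_kn^k=0$.
The remaining amplitudes are $h_{AB}$, $a_A$ and $\phi$. We call the
determinant of ${\cal L}$ in these amplitudes the {\it dispersion polynomial}
$P(p)$. The sign $\doteq$ will denote equality up to a non-zero factor
independent of $p$.

The determinant does not depend on the normalized basis. Nor does it depend on
$n^k$, because a change of $n^k$ preserves $h_{AB}$ and adds to the other
amplitudes at most terms linear in $h$. In components referred to a fixed
complement of $n^k$, it becomes $(n^kp_k)^{8+2N}P$. This is a polynomial for
every $n^k$, so $P$ is a homogeneous polynomial, and
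\begin{equation}\label{deg}
\deg P=2\,(\text{sum of the weights of all amplitudes})-8-2N .
\end{equation}
If $P\not\equiv0$, then $(n^kp_k)^{8+2N}P$ is the part of highest degree of
the determinant of the linearized evolution equations with frozen coefficients.
Hence all weights which give $P\not\equiv0$ give the same polynomial.

We call $P$ {\it hyperbolic} with respect to a covector $U$ if $P(U)\neq0$ and
all roots $\omega$ of $P(\omega U+k)$ are real for every real $k$. For
equations with constant coefficients this is necessary for a well-posed Cauchy
problem, whatever the terms of lower order \cite{Garding}. Every factor of a
hyperbolic polynomial is hyperbolic. An {\it effective metric} is a quadratic
factor of $P$.

For symmetric tensors $x,y,c$ we use the symmetric trilinear form
\begin{equation}\label{tri}
\langle x,y,c\rangle=\delta^{iklm}_{rstj}\,p_ip^r\,x_k^s\,y_l^t\,c_m^j
=-\epsilon^{ABC}\epsilon^{A'B'C'}x_{AA'}y_{BB'}c_{CC'} ,
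\end{equation}
where $\epsilon^{123}=1$. If $c_{AB}$ is invertible, then
\begin{equation}\label{tri2}
\langle x,y,c\rangle=-\det(c_{AB})
\left[\tr(c^{-1}x)\,\tr(c^{-1}y)-\tr(c^{-1}x\,c^{-1}y)\right].
\end{equation}
As a bilinear form in $x,y$, this has determinant $\doteq(\det c_{AB})^2$.
Finally, $(x\odot y)_{AB}=x_{(A}\cdot y_{B)}$.

\section{Five-parameter non-minimal EYMH model}\label{model}

\subsection{Decomposition of the action functional}

Let us introduce the constants
\begin{equation}\label{abc}
\alpha=q_1+q_2+q_3,\qquad \beta=q_2+2q_3,\qquad \gamma=q_4+\tfrac12q_5,
\end{equation}
and the quantities
\begin{equation}
T_{ik}=F_{im}\cdot F_k{}^m,\quad \Pi_{ik}=\D_i\Phi\cdot\D_k\Phi,\quad
\chi=\tfrac12\alpha\,\tr T-\gamma\,\tr\Pi,\quad
Y_{ik}=\beta T_{ik}-q_5\Pi_{ik}.
\end{equation}
The tensor ${\cal H}^{ik}{}_{mn}=\frac14\delta^{ikpq}_{mnrs}R_{pq}{}^{rs}$ is
minus the double dual of the Riemann tensor. It satisfies
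\[
{\cal H}^{ikmn}F_{ik}\cdot F_{mn}
=R^{ikmn}F_{ik}\cdot F_{mn}-4R^{ik}T_{ik}+R\,\tr T .
\]
With the Einstein tensor $G_{ik}$, the Lagrangian in (\ref{act}) becomes
\begin{equation}\label{L}
L=\left(\frac1\kappa+\chi\right)R+G^{ik}Y_{ik}
+\frac{q_3}{2}{\cal H}^{ikmn}F_{ik}\cdot F_{mn}
+\frac{2\Lambda}{\kappa}+\frac12\tr T-\tr\Pi+m^2\Phi^2 .
\end{equation}
The conditions $\alpha=\beta=\gamma=0$ select the known couplings with
second-order equations \cite{Horn,Sushkov}.

\subsection{Gauge and Higgs perturbations}

The terms quadratic in $u$ are of second order, with symbol
\begin{equation}\label{M}
M(u,u)=D^{AB}a_A\cdot a_B-\sigma\,\phi\cdot\phi,\qquad
D^{AB}a_Aa_B=2C^{ikmn}p_ia_kp_ma_n,\qquad \sigma=\tilde g^{ik}p_ip_k .
\end{equation}
Thus $\det M=({\cal F}\sigma)^N$, where ${\cal F}=-\det D^{AB}$ is the Fresnel
quartic. At zero curvature, $D^{AB}=-({\rm adj}\,g)^{AB}$,
${\cal F}=(p^2)^2$ and $\sigma=p^2$. Here ${\rm adj}\,g$ is the adjugate of
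$g_{AB}$.

This block is the test-field theory. In the uniaxial case, with permittivities
$\varepsilon_\perp,\varepsilon_\parallel$ and permeabilities
$\mu_\perp,\mu_\parallel$, one has
${\cal F}=\varepsilon_\perp^2\varepsilon_\parallel\,g_{\rm A}g_{\rm B}$, where
\begin{equation}\label{gAB}
g_{\rm A}=\omega^2-\frac{p_\perp^2}{\varepsilon_\parallel\mu_\perp}
-\frac{p_\parallel^2}{\varepsilon_\perp\mu_\perp},\qquad
g_{\rm B}=\omega^2-\frac{p_\perp^2}{\varepsilon_\perp\mu_\parallel}
-\frac{p_\parallel^2}{\varepsilon_\perp\mu_\perp}.
\end{equation}
These are the color metrics of \cite{BDZ}, and $\sigma$ is the color-acoustic
metric.

\subsection{Gravitational perturbations}

Inside a generalized Kronecker tensor, the leading part of
$\delta R_{pq}{}^{rs}$ is $-2\nabla_p\nabla^rh_q^s$. Hence the leading part of
$\delta G^i_k$ is $\frac12\delta^{ipq}_{krs}\nabla_p\nabla^rh^s_q$. A term
$\delta G^{ik}x_{ik}$ therefore has the symbol $-\frac12\langle h,x,g\rangle$
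when $h$ and $x$ have weight one, and the Lagrangian $R$ has the symbol
$\frac14\langle h,h,g\rangle$.

We first vary the metric in (\ref{L}) at fixed $\chi$, $Y_{ik}$ and $F_{ik}$.
The first term gives $\frac14(\kappa^{-1}+\chi)\langle h,h,g\rangle$. The
integral of the second term is minus the derivative of $\int\sqrt{-g}\,R$ in
the direction $\delta g_{ik}=Y_{ik}$. In fixed coordinates,
$\sqrt{-g}\,\langle h,h,g\rangle$ depends on the metric linearly through
$g_{ik}/\sqrt{-g}$. So the second term gives
$-\frac14\langle h,h,Y-\frac12g\,\tr Y\rangle$.

For the third term we use Horndeski's field equation, in the form of Eq.~(13)
of \cite{DR}. For the Lagrangian $R-c\,{\cal H}^{ikmn}F_{ik}F_{mn}$, the second
derivatives of the metric enter this equation only through
\[
-\tfrac14\,\delta^{ilpq}_{kmrs}\,(\delta_l^m+2c\,T_l^m)\,R_{pq}{}^{rs}.
\]
The gauge field is fixed in this variation, so the contributions of the colors
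add. With $c=-\kappa q_3/2$ we obtain $-\frac14q_3\langle h,h,T\rangle$. The
three terms sum to $\langle h,h,\gm\rangle/4\kappa$, where
\begin{equation}\label{gm}
\gm_{ik}=(1+\kappa\chi)g_{ik}
-\kappa\left(q_3T_{ik}+Y_{ik}-\tfrac12g_{ik}\tr Y\right).
\end{equation}

\subsection{Mixed terms}

The leading mixed term produced by ${\cal H}$ is
$-q_3\delta^{ikpq}_{mnrs}\nabla_p\nabla^rh^s_q\;\D_ia_k\cdot F^{mn}$. We
integrate $\D_i$ by parts. The third derivative of $h$ is antisymmetrized in
$i,p$, and so reduces to terms of lower order. What remains is
$q_3\delta^{ikpq}_{mnrs}\nabla_p\nabla^rh^s_q\;a_k\cdot\D_iF^{mn}$.

In the term $-q_5\,\delta G^{ik}\delta\Pi_{ik}$ we have
\[
\delta\Pi_{ik}=2\nabla_{(i}(\phi\cdot\D_{k)}\Phi)
-2\phi\cdot\D_{(i}\D_{k)}\Phi+2a_{(i}\cdot J_{k)},\qquad
J_{k(b)}={\cal G}f_{(a)(b)(c)}\,\D_k\Phi^{(a)}\,\Phi^{(c)} .
\]
By the linearized Bianchi identity, the first summand contributes only at lower
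order. These two mixed terms therefore have the symbol
\begin{equation}\label{s}
h_{AB}\,s^{AB}(u)=q_3\,\epsilon^{ABC}\epsilon^{A'B'C'}h_{AA'}\,
\D_BF_{B'C'}\cdot a_C
+q_5\langle h,\;a\odot J-\phi\cdot\D\D\Phi,\;g\rangle ,
\end{equation}
where $\D\D\Phi$ is symmetrized. This defines the symmetric tensor $s^{AB}$.

The variations of $\beta T_{ik}$ and $\chi$ remain. Thus, up to a divergence,
the quadratic Lagrangian is the sum of
\begin{equation}\label{z}
\delta G^{ik}z_{ik},\qquad z_{ik}=\beta\,\delta T_{ik}-g_{ik}\,\delta\chi ,
\end{equation}
and a Lagrangian of second order with the symbol
\begin{equation}\label{L0}
{\cal L}_0=\frac1{4\kappa}\langle h,h,\gm\rangle+h_{AB}s^{AB}(u)+M(u,u).
\end{equation}
The tensor $z$ contains $h$ without derivatives and $u$ with at most one
derivative. Put $v^i=F^{ik}p_k$, which lies in $W$, and $w=p^k\D_k\Phi$. On
$W$, the derivative part of $z$ is $-2{\cal B}u$, where
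\begin{equation}\label{B}
{\cal B}u=\beta\,a\odot v-g\,\ell(u),\qquad
\ell(u)=\alpha\,a_A\cdot v^A+\gamma\,\phi\cdot w .
\end{equation}

\vspace{2mm}\noindent{\it REMARK 1}

\noindent The background field equations have not been used. The formulas
below also hold in the presence of a prescribed, minimally coupled source.

\section{Dispersion polynomial and effective metrics}\label{main}

\subsection{Second-order models}

Let $\alpha=\beta=\gamma=0$. Then $z=0$, all weights equal one, and
${\cal L}={\cal L}_0$. We eliminate $h$, as Reall does in \cite{Reall}. Define
the quadratic form
\begin{equation}
\Gamma=-\det\gm_{AB}=\frac{\det\gm_{ik}}{\det g_{ik}}\,(\gm^{-1})^{mn}p_mp_n .
\end{equation}
For $\Gamma\neq0$ we move indices with $\gm_{AB}$. By (\ref{tri2}),
${\cal L}_0$ is stationary in $h$ at
$h^{AB}=(2\kappa/\Gamma)(s^{AB}-\frac12\gm^{AB}s^C_C)$. Its first two terms
then sum to $\kappa{\cal N}(u,u)/\Gamma$, where
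\begin{equation}\label{N}
{\cal N}(u,u)=s^{AB}s^{CD}\left(\gm_{AC}\gm_{BD}-\tfrac12\gm_{AB}\gm_{CD}\right).
\end{equation}
The eliminated block has determinant $\doteq\Gamma^2$. This proves:

\vspace{2mm}\noindent{\bf (A)} {\it For $\alpha=\beta=\gamma=0$, on any
background,}
\begin{equation}\label{PA}
P\doteq\Gamma^2\det\left(M+\frac{\kappa}{\Gamma}\,{\cal N}\right),
\qquad \deg P=6N+4 .
\end{equation}
For one Maxwell field without scalars, (\ref{PA}) expresses the characteristic
polynomial of Horndeski's theory, of degree eight, through a $3\times3$
determinant.

\subsection{Models with $\beta=0$ and $(\alpha,\gamma)\neq(0,0)$}

Here the only term of higher order is $\chi R$. By the usual device of
auxiliary fields we replace it by $\psi R+\lambda(\chi-\psi)$. The new
equations give $\psi=\chi$ and $\lambda=R$, and the system is equivalent to the
original one. We define $P$ through this system, with weight zero for
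$\delta\lambda$ and weight one for the other fields. Then
\[
{\cal L}={\cal L}_0+\tfrac12\,\delta\psi\,\langle h,g,g\rangle
-2\,\delta\lambda\,\ell(u).
\]
Let ${\cal N}'$ be the form (\ref{N}) with $s$ replaced by
$s-\delta\psi\,{\rm adj}\,g$. Extend $M$ and $\ell$ by zero to $\delta\psi$.
The same elimination of $h$ gives:

\vspace{2mm}\noindent{\bf (B)} {\it For $\beta=0$ and $\ell\not\equiv0$,}
\begin{equation}\label{PB}
P\doteq\Gamma^2\det\begin{pmatrix}M+\kappa{\cal N}'/\Gamma&\ell^T\\
\ell&0\end{pmatrix},\qquad \deg P=6N+6 .
\end{equation}

The determinant is quadratic in $\ell$, so we may rescale $\ell$ to keep it
finite as the background fields tend to zero. In this limit $s\to0$ and
$\gm\to g$, and the diagonal entry of $\delta\psi$ tends to
$-\frac32\kappa p^2$. Also $\ell M^{-1}\ell^T$ becomes
$(\alpha^2v_A\cdot v^A-\gamma^2w\cdot w)/p^2$. Thus the limit of the rescaled
polynomial is
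\begin{equation}\label{limB}
P_0\doteq(p^2)^{3N+2}\,(\gamma^2\Pi^{ik}-\alpha^2T^{ik})\,p_ip_k ,
\end{equation}
with $\Pi$ and $T$ rescaled accordingly.

\subsection{Models with $\beta\neq0$}

\subsubsection{Non-Abelian backgrounds}

We give $h$ weight two and $u$ weight one. The first two terms of (\ref{L0})
are then of lower order, and
${\cal L}=-\langle h,{\cal B}u,g\rangle+M(u,u)$. The form
$\langle\cdot,\cdot,g\rangle$ has determinant $\doteq(p^2)^2$ and occurs in
both off-diagonal blocks. Hence
\begin{equation}\label{PC}
P\doteq(p^2)^4\det\begin{pmatrix}0&{\cal B}\\{\cal B}^T&M\end{pmatrix}
\doteq(p^2)^4({\cal F}\sigma)^N\det({\cal B}M^{-1}{\cal B}^T),
\qquad\deg P=6N+16 .
\end{equation}
This polynomial is non-zero at any timelike $p$ for which $M$ is definite and
${\cal B}$ is onto. The first condition holds at small curvature. For the
second, observe that the map $x\mapsto\beta x-\alpha g\,\tr x$ of symmetric
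tensors on $W$ has determinant $\beta^5(\beta-3\alpha)$. So ${\cal B}$ is onto
if the vectors $v^{(a)}$ span $W$, as they generically do, and either
$\beta\neq3\alpha$ or $\gamma w\neq0$.

The determinant factorizes for $SU(2)$ when $\beta\neq3\alpha$ and
$\gamma\D_k\Phi=0$. Define
\begin{equation}\label{U}
{\cal U}(p)=\det\big(v^{(a)A}\big),\qquad
K^{(a)(b)}=2C^{ikmn}p_iv^{(a)}_kp_mv^{(b)}_n .
\end{equation}
Equivalently, $\epsilon_{ikmn}v^{(1)k}v^{(2)m}v^{(3)n}=\pm\,{\cal U}p_i$. Thus
${\cal U}$ is a quadratic form in $p$, cubic in $F$. It is the contravariant
Urbantke metric of the gauge field \cite{Urbantke}.

For generic $p$ the number $d=\det(v^{(a)}_A)=-p^2{\cal U}$ is non-zero, and we
can substitute $a^{(a)}_A=X^{ab}v^{(b)}_A$. The Jacobian is $d^3$. The tensor
${\cal B}u$ depends only on the symmetric part of $X$, through a map of
determinant $\doteq d^4$. On antisymmetric $X$, the form $M=\tr(XKX^T)$ has
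determinant $\doteq\prod_{a<b}(k_a+k_b)$, where $k_a$ are the eigenvalues of
$K$. The block determinant in (\ref{PC}) is therefore
$\doteq\sigma^3d^{\,8-6}\prod_{a<b}(k_a+k_b)$, that is,
\begin{equation}\label{PU}
P\doteq(p^2)^6\,\sigma^3\,{\cal U}^2\left[(\tr K)^3-\tr K^3\right].
\end{equation}

A real non-degenerate Urbantke metric is known to be definite or of signature
$(2,2)$ (see, e.g., \cite{Freidel}). Here is a short proof of the form we need.
Suppose that $m^{ab}=F^{(a)}_{ik}\,{}^*\!F^{(b)ik}$ is non-degenerate. A real
$p\neq0$ is a zero of ${\cal U}$ exactly when it is in the kernel of
$c_aF^{(a)ik}$ for some real $c\neq0$. This kernel is non-trivial only for
$m^{ab}c_ac_b=0$, and then it is a two-plane. If $m^{ab}$ is definite,
${\cal U}$ has no real zeros and is definite.

If $m^{ab}$ is indefinite, the zeros fill a one-parameter family of two-planes,
so ${\cal U}\not\equiv0$. Any two of these planes are complementary, since
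$m^{ab}c_ac'_b\neq0$ for non-proportional null vectors $c,c'$. Take three of
them, and regard the third as the graph of an isomorphism between the first
two. Under this identification ${\cal U}$ pairs the first two planes by a
non-zero antisymmetric form. Hence ${\cal U}$ is non-degenerate, of signature
$(2,2)$. A non-degenerate hyperbolic quadratic form must be Lorentzian, so we
have proved:

\vspace{2mm}\noindent{\bf (C)} {\it For $\beta\neq0$ the dispersion polynomial
is (\ref{PC}), whenever that expression is not identically zero. For $SU(2)$
with $\beta\neq0$, $\beta\neq3\alpha$ and $\gamma\D_k\Phi=0$ it has the form
(\ref{PU}). If also $\det m^{ab}\neq0$, it is not hyperbolic with respect to
any covector, whatever the curvature and however weak the gauge field.}

\vspace{2mm}
The conditions on the couplings hold for the values of Prasanna
($\beta=2\alpha$) and of Drummond and Hathrell ($q_1:q_2:q_3=-5:13:-2$, so
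$2\beta=3\alpha$).

\subsubsection{Parallel fields}

Let $\Phi=0$, and let the gauge potential point in a fixed color direction,
with strength $F_{ik}\neq0$. Now (\ref{PC}) vanishes identically. We give
weight two to the component of $a$ along this direction, and weight one to all
other fields. Put
\begin{gather}
I_1=\tfrac12F_{ik}F^{ik},\qquad I_2=\left(\tfrac14F_{ik}{}^*\!F^{ik}\right)^2,
\qquad\tau=-T^{ik}p_ip_k,\nonumber\\
\eta=\beta-2\alpha,\qquad \mu_0=\kappa^{-1}+(\alpha-q_3)I_1,
\end{gather}
and define
\begin{gather}
\Theta=\mu_0\tau+(q_3-\beta)I_2\,p^2,\qquad
\Omega=\tau^2+I_1\tau p^2-I_2(p^2)^2,\nonumber\\
\Sigma=\alpha^2p^2\Theta
+2\alpha\eta\left[\mu_0\tau p^2-q_3\tau^2+\beta I_2(p^2)^2\right]
+\eta(q_3\alpha+\beta\eta)\,\Omega .\label{TS}
\end{gather}
The calculation in Appendix \ref{appa} gives:

\vspace{2mm}\noindent{\bf (D)} {\it For $\beta\neq0$ and a parallel background
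with $\mu_0\neq0$,}
\begin{equation}\label{PD}
P\doteq{\cal F}^{N-1}\sigma^N\,(p^2)^2\,\Theta
\left(4p^2\Theta\Sigma+\eta^2q_3^2\Omega^2\right)\not\equiv0 .
\end{equation}

The factor after ${\cal F}^{N-1}\sigma^N$ is a binary form of degree seven in
$p^2$ and $\tau$. On any spacetime it therefore splits into seven effective
metrics $c_1g^{ik}+c_2T^{ik}$, of which four may be complex. None of them
contains the curvature. The same factor is the dispersion polynomial of the
three-parameter Einstein-Maxwell model with $\beta\neq0$.

\subsection{Color and color-acoustic metrics in the coupled system}

Suppose that the background fields take values in a subalgebra of dimension
$N_0$. The color components orthogonal to it do not occur in $s$, ${\cal B}$ or
$\ell$, and each of them contributes a factor ${\cal F}\sigma$.

On an arbitrary background, $u$ couples in (A)--(C) to at most seven other
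amplitudes, namely $h_{AB}$ and $\delta\lambda$. By the Laplace expansion, $P$
is a combination of minors of $M$ with at most seven rows and as many columns
deleted. The matrix $M$ consists of $N$ identical blocks of determinant
${\cal F}\sigma$. A non-zero minor loses equally many rows and columns from
each block, so it leaves at least $N-7$ blocks intact. The coefficients have
poles only at $n^kp_k=0$, and $n^k$ is arbitrary. Thus:

\vspace{2mm}\noindent{\bf (E)} {\it In (A)--(D), $P$ is divisible by
$({\cal F}\sigma)^{N-N_0}$. For $n\geq3$ it is divisible by
$({\cal F}\sigma)^{N-7}$ on every background.}

\vspace{2mm}
For $n\geq3$ the metrics of \cite{BDZ} are therefore exact for some of the
waves.

\subsection{Hyperbolicity}

Fix all constants in (\ref{act}) and a system of units. We call a solution
$\epsilon$-{\it weak} in an orthonormal frame at a point if all components of
$R_{ikmn}$, $F$, $\D F$, $\Phi$, $\D\Phi$ and $\D\D\Phi$ there are smaller than
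$\epsilon$ in modulus.

\vspace{2mm}\noindent{\bf (F)} {\it If
\begin{equation}\label{crit}
q_1=q_3=-\tfrac12q_2,\qquad q_5=-2q_4,
\end{equation}
there is an $\epsilon>0$ such that $P$ is hyperbolic with respect to the time
covector of every frame in which the solution is $\epsilon$-weak. If
(\ref{crit}) fails and $\Lambda=0$, then for every $\epsilon>0$ there is an
exact local solution, $\epsilon$-weak in some frame, for which $P\not\equiv0$
has non-real frequencies at a real wave vector in that frame.}

\vspace{2mm}
Condition (\ref{crit}) is $\alpha=\beta=\gamma=0$. The first assertion is
proved in Appendix \ref{appb} and the second in Appendix \ref{appc}.

\vspace{2mm}\noindent{\it REMARK 2}

\noindent These statements concern (\ref{act}) as an exact classical theory,
in the limit of high frequency. They do not exclude its use as a truncated
effective theory below a cutoff. Also, hyperbolicity of $P$ is weaker than
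well-posedness of the nonlinear Cauchy problem, which we do not claim.

\section{Cosmological applications}\label{cosmo}

\subsection{One-axis Bianchi-I model}

Consider the metric
\begin{equation}\label{bianchi}
ds^2=dt^2-r^2(t)(dx^2+dy^2)-c^2(t)dz^2,\qquad H=\dot r/r,
\end{equation}
with $\Phi=0$ and a parallel magnetic field $B\propto r^{-2}$ along the $z$
axis.

\subsubsection{Second-order models}

In the orthonormal frame, (\ref{gm}) gives
\begin{equation}
\gm_{ik}={\rm diag}(1,-\rho,-\rho,-1),\qquad \rho=1-\kappa q_3B^2,\qquad
\Gamma=\rho^2(\omega^2-p_\parallel^2)-\rho\,p_\perp^2 .
\end{equation}
With $\theta=H\,dt$, the derivative of the field is
$\nabla_lF_{mn}=-2\theta_lF_{mn}-\theta_mF_{ln}-\theta_nF_{ml}$. In terms of
$\nu^A=\frac12\epsilon^{ABC}F_{BC}$ this gives
\[
\tfrac12\epsilon^{A'B'C'}\nabla_BF_{B'C'}
=-3\theta_B\nu^{A'}+\delta^{A'}_B\,\theta_C\nu^C .
\]
The last term drops out of (\ref{s}), because $h$ is symmetric. Hence, with
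$\xi^A=\epsilon^{ABC}\theta_Ba_C$,
\[
s=-6q_3\,\xi\odot\nu,\qquad
{\cal N}=18q_3^2\,\gm(\nu,\nu)\,\gm(\xi,\xi).
\]
Here $\nu^i=\pm{}^*\!F^{ik}p_k$, so that
$\gm(\nu,\nu)=-B^2(\omega^2-p_\parallel^2)$. The vector $\xi$ is $\pm H$ times
the magnetic field $b$ of the wave, so that
$\gm(\xi,\xi)=-H^2(\rho\,b_\perp^2+b_\parallel^2)$. The magnetic part of $M$ is
$b_\perp^2/\mu_\perp+b_\parallel^2/\mu_\parallel$. Thus the mixing in
(\ref{PA}) amounts to the replacements
\[
\frac1{\mu_\perp}\to\frac1{\mu_\perp}
+\frac{\Xi\rho\,(\omega^2-p_\parallel^2)}{\Gamma},\qquad
\frac1{\mu_\parallel}\to\frac1{\mu_\parallel}
+\frac{\Xi\,(\omega^2-p_\parallel^2)}{\Gamma},\qquad
\Xi=18\kappa q_3^2B^2H^2 .
\]
From (\ref{gAB}) we obtain
$P\doteq{\cal F}^{N-1}\sigma^NQ_{\rm A}Q_{\rm B}$, where
\begin{equation}\label{QAB}
Q_{\rm A}=\Gamma g_{\rm A}-\Xi\rho\,(\omega^2-p_\parallel^2)
\left(\frac{p_\perp^2}{\varepsilon_\parallel}
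+\frac{p_\parallel^2}{\varepsilon_\perp}\right),\qquad
Q_{\rm B}=\Gamma g_{\rm B}-\Xi\,(\omega^2-p_\parallel^2)\,
\frac{p_\perp^2+\rho\,p_\parallel^2}{\varepsilon_\perp}.
\end{equation}
Let $\Xi\neq0$, and let $\Gamma$, $g_{\rm A}$, $g_{\rm B}$ be non-degenerate.
The subtracted terms are products of quadratic forms of rank at most three.
Hence neither quartic is divisible by its color metric or by $\Gamma$. In
particular, the gravitational quadric does not split off, as it always does for
one scalar field \cite{Reall}.

Along the axis, the color waves parallel to the background have the phase
velocity
\begin{equation}
{\cal V}_\parallel^2=\frac1{\varepsilon_\perp\mu_\perp}
+\frac{18\kappa q_3^2B^2H^2}{\varepsilon_\perp(1-\kappa q_3B^2)} .
\end{equation}
The first term is the test-field value of \cite{BDZ}. The condition for wave
stopping changes from $1/\mu_\perp=0$ to $1/\mu_\perp+\Xi/\rho=0$.

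\subsubsection{Models of higher order}

For a magnetic field, $\tau=B^2p_\perp^2$ and $I_2=0$. If $\beta\neq0$, then
(\ref{PD}) contains the factor $\Theta=\mu_0B^2p_\perp^2$. If $\beta=0$ and
$\alpha\neq0$, then $\ell$ vanishes at $p_\perp=0$, and by axial symmetry
$p_\perp^2$ divides (\ref{PB}). The form $p_\perp^2$ is not hyperbolic with
respect to any covector.

The exactly integrable example of \cite{BDZ} has $6q_1+4q_2+q_3=0$ and
$q_1\neq0$, which excludes $\alpha=\beta=0$. With its matter source prescribed,
its dispersion polynomial is therefore not hyperbolic, even where its color
metrics are regular.

\subsection{Spatially flat FLRW model}

Let $\Phi=0$, and take the isotropic $SU(2)$ field with orthonormal components
$F^{(a)}_{0j}=E\delta_{aj}$ and $F^{(a)}_{jl}=B\epsilon_{ajl}$, where
$EB\neq0$. Let $k$ be the wave number. Put
$g_{\rm c}=\varepsilon\omega^2-k^2/\mu$ and ${\cal U}_0=E^2\omega^2+B^2k^2$.
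Then ${\cal U}=\pm E\,{\cal U}_0$. The matrix $K$ has the eigenvalue
$-\varepsilon E^2(p^2)^2$ for the color along the wave vector, and
$-g_{\rm c}\,{\cal U}_0$ for the other two. For $\beta\neq0$ and
$\beta\neq3\alpha$, formula (\ref{PU}) gives
\begin{equation}
P\doteq(p^2)^6\sigma^3g_{\rm c}\,{\cal U}_0^3
\left[g_{\rm c}\,{\cal U}_0+\varepsilon E^2(p^2)^2\right]^2 .
\end{equation}
The color metric $g_{\rm c}$ survives as one factor. The Urbantke metric is
Euclidean and gives $\omega=\pm ikB/E$, independently of the size of the
couplings.

\subsection{De Sitter model}

If $F$ and $\Phi$ vanish identically, then $z=s=0$ and $\gm=g$. For all
couplings, $P\doteq(p^2)^2({\cal F}\sigma)^N$. The test-field analysis of the
de Sitter vacuum in \cite{BDZ} is thus exact. The failure of hyperbolicity in
(F) cannot be seen by linearizing about a vacuum.

\section{Conclusions}

\noindent 1. We obtained the dispersion polynomial of the coupled
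five-parameter EYMH system without spacetime symmetry; see (\ref{PA}),
(\ref{PB}), (\ref{PC}) and (\ref{PD}). The color and color-acoustic metrics of
\cite{BDZ} reappear as the factors described in (E).

\noindent 2. The other waves involve the gravitational metric (\ref{gm}), the
Urbantke metric (\ref{U}) or, for parallel fields, seven metrics of the form
$c_1g^{ik}+c_2T^{ik}$.

\noindent 3. For $\Lambda=0$, hyperbolicity on all sufficiently weak solutions
selects exactly the two-parameter family (\ref{crit}). For $SU(2)$, under the
hypotheses of (C), it fails for every generic gauge field.

\noindent 4. We have not computed $P$ on the degenerate backgrounds where all
the applicable formulas vanish identically. These include non-parallel fields
for $\beta=3\alpha\neq0$, $\gamma=0$. The criterion (F) covers these couplings
as well, because its proof uses parallel fields there.

\appendix

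\section{Dispersion polynomial for parallel fields}\label{appa}

The orthogonal colors and the Higgs field decouple and give
${\cal F}^{N-1}\sigma^N$. By (\ref{deg}) the remaining factor has degree 14. It
is enough to compute it for generic complex $p$ with $p^2=1$.

We choose $n^k=p^k$ and a complex basis with $g_{AB}=\delta_{AB}$. Write
$F_{AB}=\epsilon_{ABC}\nu_C$. Then
\[
T_{AB}=v_Av_B+\nu^2\delta_{AB}-\nu_A\nu_B,\qquad v^2=-\tau,\qquad
v^2+\nu^2=I_1,\qquad (v_A\nu_A)^2=\det F^i{}_k=-I_2 .
\]
Rotate the basis so that $v=(v_1,0,0)$ and $\nu=(\nu_1,\nu_2,0)$. Then
$\nu_1^2=I_2/\tau$ and $\nu_2^2=\Omega/\tau$.

The symbol is given by
$4{\cal L}=\kappa^{-1}\langle h,h,\gm\rangle-2\langle h,z,g\rangle$, where
\begin{gather*}
\kappa^{-1}\gm=[\kappa^{-1}+(\alpha+\beta)I_1]\,g-(q_3+\beta)T,\\
\delta T_{AB}=-F_{AC}h_{CD}F_{BD}-2a_{(A}v_{B)},\qquad
\delta\chi=-\alpha\,h_{AB}T_{AB}-2\alpha\,a_Av_A .
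\end{gather*}
Put $t=h_{AA}$. We have $\langle h,g,g\rangle=2t$ and
$\langle h,FhF^T,g\rangle=t(\nu^2t-\nu h\nu)-\langle h,h,\nu\nu\rangle$.
Therefore
\begin{align}
4{\cal L}={}&[\mu_0+(q_3+\beta)v^2]\langle h,h,g\rangle
-(q_3+\beta)\langle h,h,vv\rangle+(q_3-\beta)\langle h,h,\nu\nu\rangle
\nonumber\\
&+2\eta\,t\,(\nu^2t-\nu h\nu)-4\alpha\,t\,vhv
+4a_A(\eta\,t\,v_A-\beta h_{AB}v_B).\label{Lpar}
\end{align}
The amplitude $a$ is a Lagrange multiplier. It imposes $h_{12}=h_{13}=0$ and
$\beta h_{11}=\eta t$. Each of these three constraints carries a factor $v_1$.
So the determinant is $\doteq\tau^3$ times the determinant of the restricted
form.

The constraints are solved by
\[
h_{11}=\eta y_1,\qquad h_{22}=\alpha y_1+y_2,\qquad
h_{33}=\alpha y_1-y_2,\qquad h_{23}=y_3,
\]
for which $t=\beta y_1$. With $\Delta=\alpha^2y_1^2-y_2^2-y_3^2$ we find
\begin{gather*}
\langle h,h,g\rangle=2\Delta+4\alpha\eta y_1^2,\qquad
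\langle h,h,vv\rangle=2v^2\Delta,\qquad
\langle h,h,\nu\nu\rangle=2\nu_1^2\Delta+2\eta\nu_2^2y_1(\alpha y_1-y_2),\\
\nu^2t-\nu h\nu=2\alpha\nu_1^2y_1+\nu_2^2[(\eta+\alpha)y_1-y_2],\qquad
vhv=\eta v^2y_1 .
\end{gather*}
Substitution in (\ref{Lpar}) gives
\[
2\tau{\cal L}=\Sigma\,y_1^2-\eta q_3\Omega\,y_1y_2-\Theta\,(y_2^2+y_3^2).
\]
The restricted determinant is thus
$\doteq\tau^{-3}\Theta(4\Theta\Sigma+\eta^2q_3^2\Omega^2)$. Multiplying by
$\tau^3$ and restoring the powers of $p^2$, we obtain (\ref{PD}).

It remains to show that (\ref{PD}) is not identically zero. For real $F\neq0$
the tensor $T$ is not proportional to $g$, so $p^2$ and $\tau$ are
algebraically independent. Since $\mu_0\neq0$, we have $\Theta\not\equiv0$. If
$\eta q_3\neq0$, the last factor equals $\eta^2q_3^2\tau^4$ at $p^2=0$. If
$\eta=0$, it equals $\beta^2(p^2)^2\Theta^2$. If $q_3=0$ and $\eta\neq0$, it
equals $4p^2\Theta\Sigma$, and $\Sigma=\beta\eta^2\tau^2$ at $p^2=0$. In each
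case it is non-zero.

\section{Hyperbolicity of the second-order models}\label{appb}

Rotate the frame so that $p=\omega\,dt+dz$, and take $e_1=\partial_x$,
$e_2=\partial_y$, $e_3=\partial_t-\omega\partial_z$. Say that an amplitude has
type $j$ if $j$ of its indices equal 3.

The entry of ${\cal L}_0$ between types $j$ and $j'$ has degree at most
$2-j-j'$ in $\omega$, and vanishes if this number is negative. Indeed, each
term containing $h$ has two symbols $\epsilon^{ABC}$, and hence exactly two
indices 3. Only those which fall on background tensors can produce a factor
$\omega$. For $M$ the claim follows from
$p\wedge a=\omega\,dt\wedge(a_1dx+a_2dy)+dz\wedge a$, where we use the
representative $a=a_1dx+a_2dy+a_3dt$.

When the background tensors vanish,
\[
{\cal L}_0=\frac1{2\kappa}\left[p^2(h_{11}h_{22}-h_{12}^2)
+h_{33}(h_{11}+h_{22})-h_{13}^2-h_{23}^2\right]
-p^2(a_1^2+a_2^2+\phi^2)-a_3^2,
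\]
with $p^2=\omega^2-1$. On a weak background, the block of type 1 is therefore
invertible, and it is independent of $\omega$. Its elimination leaves entries
of degree at most two between amplitudes of type 0. The amplitude $h_{33}$ is a
multiplier for one non-zero linear constraint on these amplitudes, also
independent of $\omega$. Hence
\[
P(\omega\,dt+dz)=c_0\det(\omega^2K_2+\omega K_1-K_0),
\]
where $c_0\neq0$ and the real symmetric matrices $K_j$, of size $3N+2$, do not
depend on $\omega$.

For vanishing background tensors $K_1=0$, while $K_2$ and $K_0$ both equal the
positive form
\[
(h_{11}^2+h_{12}^2)/2\kappa+a_1^2+a_2^2+\phi^2 .
\]
By continuity, and by compactness of the rotation group, there is an $\epsilon$
for which $K_2$ and $K_0$ remain positive for all directions and all
$\epsilon$-weak backgrounds. Then $P(dt)=c_0\det K_2\neq0$. If $\omega$ is a
root, with a complex null vector $x$, then
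\[
\omega^2\,x^\dagger K_2x+\omega\,x^\dagger K_1x-x^\dagger K_0x=0 .
\]
This equation has real coefficients and positive discriminant, so $\omega$ is
real.

\section{Weak solutions with non-real frequencies}\label{appc}

Throughout this appendix $\Lambda=0$. We construct solutions which are
$O(\epsilon)$-weak as $\epsilon\to0$.

\subsection{The case $(\alpha,\beta)\neq(0,0)$}

We use backgrounds of Bertotti-Robinson type. Take the product of a Lorentzian
and a spacelike surface, both of constant curvature. Put $\Phi=0$, and take the
parallel field $F=\epsilon\,(e^t\wedge e^z+e^x\wedge e^y)$ formed from the two
area forms. The curvature and $F$ are covariantly constant, so the Yang-Mills
and Higgs equations hold.

By symmetry, the metric equations reduce to two equations, one for each
surface. They are linear in the two curvatures, because $L$ is linear in the
Riemann tensor. Their matrix differs from the invertible matrix of Einstein's
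theory by $O(\epsilon^2)$, and their right-hand side is $O(\epsilon^2)$. For
small $\epsilon$ they have a solution with curvature $O(\epsilon^2)$.

For $p=\omega e^t+e^x$ we have $\tau=\epsilon^2(\omega^2+1)$. If $\beta\neq0$,
then (\ref{PD}) has the factor
\[
\Theta=\epsilon^2\left[\kappa^{-1}(\omega^2+1)
+(q_3-\beta)\,\epsilon^2(\omega^2-1)\right],
\]
whose roots tend to $\pm i$. If $\beta=0$, the limit (\ref{limB}) is
$\doteq(\omega^2-1)^{3N+2}(\omega^2+1)$. By continuity of roots, $P$ again has
roots near $\pm i$.

\subsection{The case $\alpha=\beta=0$, $\gamma\neq0$}

We use the system with the auxiliary fields $\psi(t)$, $\lambda(t)$ and the
metric (\ref{bianchi}). In a standard $su(2)$ subalgebra we take
$A^{(3)}=b(t)\,dz$ and $\Phi^{(1)}=\varphi(t)$, with all other components zero.
Up to the choice of time, these are the homogeneous $su(2)$ fields invariant
under the following symmetries: rotations about the $z$ axis; $z\to-z$ combined
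with a color rotation by $\pi$ about the first axis; and $\Phi\to-\Phi$
combined with a color rotation by $\pi$ about the third axis.

The field equations therefore reduce to the Euler-Lagrange equations of the
reduced Lagrangian, together with the vanishing of its energy. After
integration by parts this Lagrangian contains only first derivatives. It is
autonomous, so the energy is conserved. Variation of $\lambda$ gives
\begin{equation}\label{con}
\psi=\chi=-\gamma\left(\dot\varphi^2-{\cal G}^2b^2\varphi^2/c^2\right).
\end{equation}
At $t=0$ we choose
\[
r=c=b=1,\quad \varphi=\dot\varphi=\epsilon,\quad \dot r=\dot c=H,\quad
\dot b=\dot\psi=\lambda=0,\quad \psi=\chi .
\]
The energy condition is
$6H^2/\kappa=(1+{\cal G}^2+m^2)\epsilon^2+O(\epsilon^2H)$, and it has a root
$H=O(\epsilon)$.

Now take the equations for $r,c,\psi,b,\varphi$, and the time derivative of
(\ref{con}) divided by $\epsilon$. They form a linear system for
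$\ddot r,\ddot c,\ddot\psi,\ddot b,\ddot\varphi$ and $\epsilon\dot\lambda$. At
$t=0$ its right-hand side is $O(\epsilon)$. As $\epsilon\to0$, its matrix tends
to a block-diagonal matrix with three invertible blocks. The first is the
Hessian of the non-degenerate form
\[
\frac2\kappa(\dot r^2+2\dot r\dot c)+2\dot\psi(2\dot r+\dot c).
\]
The second is the non-zero coefficient of $\ddot b$. The third acts on
$(\ddot\varphi,\epsilon\dot\lambda)$. It has one zero diagonal entry and
off-diagonal entries $\pm2\gamma$.

For small $\epsilon$ the system can thus be solved for the highest derivatives.
It has a local solution, on which (\ref{con}) and the energy condition persist.
At $t=0$ all second derivatives are $O(\epsilon)$, so the solution is
$O(\epsilon)$-weak there. For $p=\omega\,dt+dz$ we have
$\Pi^{ik}p_ip_k=\epsilon^2(\omega^2+{\cal G}^2)$. By (\ref{limB}), $P$ has
roots which tend to $\pm i{\cal G}$. This completes the proof of (F).

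\end{document}
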